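\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\nx}{\mathbb N^{\times}}
\newcommand{\nxnx}{{\mathbb N \rtimes \mathbb N^\times}}
\newcommand{\qxqx}{{\mathbb Q \rtimes \mathbb Q^*_+}}
\newcommand{\core}{\widetilde M}

\begin{document}

\title[The Euler product and type III$_1$ equilibrium states]
{The Euler product and the type III$_1$ equilibrium states of the Toeplitz algebra of $\nxnx$}
\author{Claude}
\date{Autonomous unpublished manuscript}

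\begin{abstract}
We give a short proof of the theorem of Laca and Neshveyev that, for $1\le\beta\le2$, the KMS$_\beta$-state of the Toeplitz algebra $\TT(\nxnx)$ generates the injective factor of type~III$_1$. We show directly from the relations between the generators that the continuous core has trivial center. The Euler product of the Riemann zeta function and the divergence of the harmonic series take the place of the adelic model, the reduction to the Bost-Connes system and the prime number theorem. The same computation gives the uniqueness of the KMS$_\beta$-state.
\end{abstract}


\maketitle

\section*{Introduction}

The Toeplitz algebra $\TT(\nxnx)$ carries a natural dynamics whose equilibrium states were found by Laca and Raeburn \cite[Theorem~7.1]{LR}. They exist precisely at inverse temperatures $\beta\ge1$. For $\beta>2$ the extremal ones are of type~I and are parametrized by the circle, whereas for $\beta\in[1,2]$ there is only one. Laca and Neshveyev \cite[Theorem~3.2]{LN} proved that this last state generates the injective factor of type~III$_1$. Our goal is a short proof of their theorem, valid on the whole interval $[1,2]$ without distinction of cases. All we need to know about primes is the Euler product for $\zeta(r)$, $r>1$, together with the fact that $\zeta(r)\to\infty$ as $r\downarrow1$.

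The proof in \cite{LN} describes the Nica spectrum of $\nxnx$ by means of adeles, dilates the semigroup action to an action of $\qxqx$, identifies the measure defined by the state, and checks that the action is essentially free. For $\beta>1$ this reduces the problem to the fact that the symmetric part of the Bost-Connes system \cite{BC} has type III$_1$ at inverse temperature $\beta-1$. That fact is a theorem of Blackadar \cite{Bla}. It is proved by computing an asymptotic ratio set with the help of the prime number theorem, see also \cite{BZ} and \cite[Section~2]{N2}. The later generalization to congruence monoids by Bruce \cite{Bru} similarly relies on a prime ideal theorem. None of these steps is used below. From \cite{LR} we take only the existence of the state, and from the theory of von Neumann algebras only general facts, which are stated where they are needed.

\smallskip

In Section~\ref{score} we fix a KMS$_\beta$-state and pass to the continuous core $\core$ of the von Neumann algebra it generates. The state induces a conditional expectation $E\colon\core\to L^\infty(0,\infty)$, and the KMS-condition becomes a trace property of $E$, twisted by the dilations $(\theta_nf)(\xi)=f(n\xi)$.

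\smallskip

In Section~\ref{stype} we prove the theorem by showing that every central element $z\in\core$ is a scalar. The algebra contains commuting projections $e_p$, indexed by the primes, which express divisibility by $p$. The main idea is to test $z$ against products of the operators $1-p^{\beta-1-r}e_p$ with $r>1$. These are positive because $\beta\le2$, and their coefficients are chosen so that $\beta$ cancels. The result is the estimate
$$
\Big\|\prod_p(1-p^{-r}\theta_p)E(z)\Big\|\le\frac{\|z\|}{\zeta(r)}\ \ \hbox{for all}\ \ r>1,
$$
in which the product converges absolutely.

\smallskip

In Section~\ref{seuler} we prove the elementary fact, independent of the other sections, that a bounded function satisfying such an estimate is constant. Inverting the Euler product replaces the primes by the integers, whose counting function $\lfloor\xi\rfloor$ differs from $\xi$ by less than~$1$.

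\smallskip

Several ingredients have antecedents. Inclusion-exclusion over primes followed by inversion of an Euler product underlies Neshveyev's ergodicity proof \cite{N1} and the uniqueness proof in \cite[Section~10]{LR}, and our treatment of the nonzero powers of the additive generator is a variant of the latter. In \cite[Remark~(ii)]{N1} Euler products are also used to analyze the eigenfunctions of the flow of weights. Positivity conditions of inclusion-exclusion type, and their dependence on the inverse temperature, are studied by Afsar, Larsen and Neshveyev \cite{ALN}. What appears to be new is the use of such inequalities on the center of the core, in the region of convergence, together with Proposition~\ref{peuler}.

\bigskip

\section{The continuous core} \label{score}

Let $\N=\{0,1,2,\dots\}$ and $\nx=\N\setminus\{0\}$. The product in $\nxnx$ is $(j,m)(l,n)=(j+ml,mn)$, and $\TT(\nxnx)$ is generated by the isometries $T_x\colon\delta_y\mapsto\delta_{xy}$ of $\ell^2(\nxnx)$. Put $s=T_{(1,1)}$ and $v_n=T_{(0,n)}$, so that
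$$
T_{(j,n)}=s^jv_n,\qquad v_mv_n=v_{mn},\qquad v_ns=s^nv_n.
$$
The range of $s^jv_n$ is $\ell^2((j+n\N)\times n\nx)$. The intersection of two sets of the form $(j+n\N)\times n\nx$ is either empty or of the same form, so $T_x^*T_y$ is either zero or equal to some $T_{x'}T_{y'}^*$. Hence the monomials $s^jv_mv_n^*s^{*l}$ span a dense $*$-subalgebra of $\TT(\nxnx)$. For $0\le j<n$ the ranges of the isometries $s^jv_n$ are mutually orthogonal, and
$$
e_n:=\sum_{j=0}^{n-1}s^jv_nv_n^*s^{*j}
$$
is the projection onto $\ell^2(\N\times n\nx)$. In particular, the projections $e_n$ commute with $s$ and with each other, and $e_me_n=e_{mn}$ when $m$ and $n$ are coprime.

\smallskip

The dynamics is given by $\sigma_t(s)=s$ and $\sigma_t(v_n)=n^{it}v_n$. Fix $\beta\in[1,2]$ and a KMS$_\beta$-state $\varphi$, that is, a $\sigma$-invariant state with $\varphi(ab)=\varphi(b\sigma_{i\beta}(a))$ for analytic $a$ and $b$. Such a state exists by \cite[Theorem~7.1]{LR}. Put
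$$
M=\pi_\varphi(\TT(\nxnx))''.
$$
As for any KMS-state, $\varphi$ extends to a faithful normal state on $M$, the dynamics extends to~$M$, and $t\mapsto\sigma_{-\beta t}$ is the modular group of $\varphi$, see \cite[Section~5.3]{BR}. We keep the symbols $v_n$ and $e_n$ for their images in $M$ and write $u$ for the image of $s$. Since $\varphi(uu^*)=\varphi(u^*u)=1$ and $\varphi$ is faithful, $u$ is unitary. Therefore $v_nu^k=u^{nk}v_n$ for all $k\in\Z$. As $v_n^*u^jv_n=0$ for $0<j<n$, division with remainder gives
\begin{equation}\label{erel}
v_n^*u^kv_n=\begin{cases}u^{k/n},&\hbox{if}\ \ n\mid k,\\0,&\hbox{otherwise}.\end{cases}
\end{equation}

Consider the crossed product $\core=M\rtimes_\sigma\R$. It is generated by $M$ and a one-parameter unitary group $(\lambda_t)_{t\in\R}$ with $\lambda_ta\lambda_t^*=\sigma_t(a)$, and the elements $a\lambda_t$, $a\in M$, span a $\sigma$-weakly dense $*$-subalgebra. Up to rescaling of time it is the crossed product by the modular group, that is, the continuous core of $M$. We will use the following standard criterion, see \cite{CT} or \cite[Chapter~XII]{Ta}: \emph{if $\core$ is a factor, then $M$ is a factor of type} III$_1$.

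By the Fourier transform we identify the von Neumann algebra $A$ generated by the $\lambda_t$ with $L^\infty(0,\infty)$, in such a way that $\lambda_t$ is the function $\xi\mapsto\xi^{-it}$. For $n\in\nx$ define an automorphism $\theta_n$ of $A$ by $(\theta_nf)(\xi)=f(n\xi)$, so that $\theta_n\lambda_t=n^{-it}\lambda_t$.

\begin{lemma}\label{lexp}
There is a faithful normal conditional expectation $E\colon\core\to A$ such that $E(a\lambda_t)=\varphi(a)\lambda_t$ for $a\in M$. If $w=u^jv_n$ with $j\in\Z$ and $n\in\nx$, then
\begin{equation}\label{etwist}
E(wy)=n^{-\beta}\theta_nE(yw)\ \ \hbox{for all}\ \ y\in\core.
\end{equation}
\end{lemma}

\bp
In the usual realization of $\core$ inside $M\,\bar\otimes\,B(L^2(\R))$, an element $a\in M$ is the function $t\mapsto\sigma_{-t}(a)$, and the $\lambda_t$ are the translations of $L^2(\R)$. The slice map $\varphi\otimes\operatorname{id}$ is a normal conditional expectation onto $1\otimes B(L^2(\R))$, and it is faithful because $\varphi$ is. Since $\varphi$ is $\sigma$-invariant, it sends $a\lambda_t$ to $\varphi(a)\lambda_t$. Its restriction to $\core$ is the required map $E$.

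By normality it suffices to check \eqref{etwist} for $y=a\lambda_t$. Then $yw=n^{it}aw\lambda_t$, so $\theta_nE(yw)=\varphi(aw)\lambda_t$, while $E(wy)=\varphi(wa)\lambda_t$. Thus \eqref{etwist} is the KMS-condition $\varphi(wa)=n^{-\beta}\varphi(aw)$.
\ep

\bigskip

\section{Type III$_1$ KMS-states and the center of the core} \label{stype}

Let $z$ be a central element of $\core$, and put
$$
g_k=E(zu^k)\in L^\infty(0,\infty)\ \ \hbox{for}\ \ k\in\Z.
$$
These functions determine the pairing of $z$ with every monomial.

\begin{lemma}\label{lmonomial}
For $j,l\in\Z$ and $m,n\in\nx$ we have
$$
E(zu^jv_mv_n^*u^{-l})=\begin{cases}n^{-\beta}\theta_ng_{(j-l)/n},&\hbox{if}\ \ m=n\ \hbox{and}\ n\mid j-l,\\0,&\hbox{otherwise}.\end{cases}
$$
\end{lemma}

\bp
Put $a=u^jv_mv_n^*u^{-l}$. Since $A$ is abelian and $z$ commutes with $\lambda_t$,
$$
E(za)=E(\lambda_tza\lambda_t^*)=(m/n)^{it}E(za)\ \ \hbox{for all}\ \ t\in\R.
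$$
So $E(za)=0$ if $m\ne n$. If $m=n$, then \eqref{etwist} with $w=u^jv_n$ and $y=zv_n^*u^{-l}$ gives $E(za)=n^{-\beta}\theta_nE(zv_n^*u^{j-l}v_n)$, and we apply \eqref{erel}.
\ep

The next lemma is the only place where we use that $\beta\le2$.

\begin{lemma}\label{lkey}
We have $g_k=0$ for $k\ne0$. Moreover, for every $r>1$ and every finite set $F$ of primes,
\begin{equation}\label{ekey}
\Big\|\prod_{p\in F}(1-p^{-r}\theta_p)g_0\Big\|\le\|z\|\prod_{p\in F}(1-p^{-r}).
\end{equation}
\end{lemma}

\bp
Let $n_F$ be the product of the primes in $F$, let $\mu$ be the M\"obius function, and put
$$
Q=\prod_{p\in F}(1-p^{\beta-1-r}e_p)=\sum_{d\mid n_F}\mu(d)\,d^{\beta-1-r}e_d.
$$
As $\beta-1-r<0$, this is a product of commuting positive operators, so $Q\ge0$. Applying Lemma~\ref{lmonomial} to each of the $d$ summands of $e_d$, we see that $E(zu^ke_d)$ equals $d^{1-\beta}\theta_dg_{k/d}$ if $d\mid k$, and vanishes otherwise. Hence
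\begin{equation}\label{esieve}
E(zu^kQ)=\sum_{d\mid n_F,\ d\mid k}\mu(d)\,d^{-r}\theta_dg_{k/d}.
\end{equation}
For the central element $1$ and $k=0$ this says that $E(Q)=\prod_{p\in F}(1-p^{-r})$. The completely positive map $y\mapsto E(Q^{1/2}yQ^{1/2})$ has norm $\|E(Q)\|$, and $zu^k$ commutes with $Q$. Therefore
\begin{equation}\label{ebound}
\|E(zu^kQ)\|\le\|z\|\prod_{p\in F}(1-p^{-r}).
\end{equation}

For $k=0$ the right hand side of \eqref{esieve} is $\prod_{p\in F}(1-p^{-r}\theta_p)g_0$, which proves \eqref{ekey}. If $k\ne0$ and no prime in $F$ divides $k$, then it is just $g_k$. Letting $F$ exhaust the primes not dividing~$k$, we get from \eqref{ebound} that
$$
\|g_k\|\le\frac{\|z\|}{\zeta(r)}\prod_{p\mid k}(1-p^{-r})^{-1},
$$
and this tends to zero as $r\downarrow1$.
\ep

\begin{theorem}\label{ttype}
For every $\beta\in[1,2]$ the KMS$_\beta$-state $\varphi$ of $\TT(\nxnx)$ is unique, and $M=\pi_\varphi(\TT(\nxnx))''$ is isomorphic to the injective factor of type \textup{III}$_1$ with separable predual.
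\end{theorem}

\bp
For $z=1$, Lemmas~\ref{lmonomial} and~\ref{lkey} give $\varphi(s^jv_mv_n^*s^{*l})=\delta_{j,l}\,\delta_{m,n}\,n^{-\beta}$. So $\varphi$ is unique.

Now let $z\in\core$ be any central element. By \eqref{ekey} and Proposition~\ref{peuler} below, the function $g_0=E(z)$ is constant. Subtracting this constant from $z$, we may assume that $g_0=0$. Then all $g_k$ vanish by Lemma~\ref{lkey}, so $E(za\lambda_t)=E(za)\lambda_t=0$ for every monomial $a$ and every $t$ by Lemma~\ref{lmonomial}. By normality $E(zy)=0$ for all $y\in\core$. In particular $E(zz^*)=0$, whence $z=0$. Thus $\core$ is a factor, and $M$ is a factor of type III$_1$.

\smallskip

The predual of $M$ is separable because $\TT(\nxnx)$ is separable. By the theorem of Connes and Haagerup \cite{Ha}, there is up to isomorphism only one injective factor of type III$_1$ with separable predual, so it remains to check injectivity. This is the usual consequence of amenability, and we include the argument for completeness. We use that abelian von Neumann algebras are injective, and that injectivity passes to commutants and to ranges of projections of norm one \cite[Chapter~XV]{Ta}.

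Let $D\subset M$ be the abelian von Neumann algebra generated by the images of the diagonal operators in $\TT(\nxnx)$. If $w$ is $u$ or one of the $v_n$, then $wDw^*\subset D$. So for $a\in D'$ and $d\in D$ we have
$$
w^*awd=w^*a(wdw^*)w=w^*(wdw^*)aw=dw^*aw,
$$
that is, the map $a\mapsto w^*aw$ preserves $D'$. As $ww^*\in D$, its fixed points in $D'$ are exactly the elements commuting with $w$ and $w^*$. Averaging the powers of $a\mapsto u^*au$ with an invariant mean, we get a projection of norm one from $D'$ onto $D'\cap\{u\}'$. The maps $a\mapsto v_n^*av_n$ preserve the latter algebra, since $v_nu=u^nv_n$ and $uv_n^*=v_n^*u^n$. Averaging them with an invariant mean on the abelian semigroup $\nx$, we get a projection of norm one from $D'\cap\{u\}'$ onto $M'$. Since $D'$ is injective, so are $M'$ and $M$.
\ep

\begin{remark}
The argument also proves the theorem of Blackadar used in \cite{LN}. Consider the symmetric part $\TT(\nx)$ of the Bost-Connes algebra, which is the closed linear span of the elements $v_mv_n^*$, and a KMS$_\beta$-state on it with $0<\beta\le1$. Omit $u$ throughout, and take $e_n=v_nv_n^*$ and $Q=\prod_{p\in F}(1-p^{\beta-r}e_p)$. Then $E(ze_n)=n^{-\beta}\theta_nE(z)$, so \eqref{ekey} holds again and the core is a factor.
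\end{remark}

\bigskip

\section{An Euler product inequality for dilations} \label{seuler}

It remains to prove the following statement about bounded functions. As before, $(\theta_nf)(\xi)=f(n\xi)$, and $\|\cdot\|$ is the norm of $L^\infty(0,\infty)$.

\begin{proposition}\label{peuler}
Let $g\in L^\infty(0,\infty)$. Assume there is a constant $C$ such that
$$
\Big\|\prod_{p\in F}(1-p^{-r}\theta_p)g\Big\|\le C\prod_{p\in F}(1-p^{-r})
$$
for all $r>1$ and all finite sets $F$ of primes. Then $g$ is constant almost everywhere.
\end{proposition}

\bp
Let $r>1$. The $\theta_n$ are isometries with $\theta_m\theta_n=\theta_{mn}$, so the Euler product $\prod_p(1-p^{-r}\theta_p)$ converges in operator norm and has inverse $\sum_{n\ge1}n^{-r}\theta_n$. Therefore the function $h_r=\prod_p(1-p^{-r}\theta_p)g$ satisfies
$$
g=\sum_{n=1}^\infty n^{-r}\theta_nh_r\ \ \hbox{and}\ \ \|h_r\|\le\frac{C}{\zeta(r)}.
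$$
For $a>0$ put $G_r(a)=a\int_a^\infty g(\xi)\,\xi^{-r-1}d\xi$, and define $G_1$ by the same formula. Inserting the series for $g$ and changing variables in each term, we get
$$
G_r(a)=a\sum_{n=1}^\infty\int_{na}^\infty h_r(\xi)\,\xi^{-r-1}d\xi
=\int_0^\infty a\lfloor\xi/a\rfloor\,h_r(\xi)\,\xi^{-r-1}d\xi,
$$
where everything converges absolutely since $r>1$.

Let $0<a<b$. The numbers $a\lfloor\xi/a\rfloor$ and $b\lfloor\xi/b\rfloor$ both lie in $(\xi-b,\xi]$, and both vanish for $\xi<a$. Hence
$$
|G_r(a)-G_r(b)|\le b\,\|h_r\|\int_a^\infty\xi^{-r-1}d\xi\le\frac{Cb}{ra^r\zeta(r)}.
$$
As $r\downarrow1$, the right hand side tends to zero, while $G_r\to G_1$ pointwise by dominated convergence. So $G_1$ is a constant $c$, that is, $\int_a^\infty g(\xi)\,\xi^{-2}d\xi=c/a$ for all $a>0$. Differentiating, we conclude that $g=c$ almost everywhere.
\ep

\begin{remark}
The proof has a probabilistic reading. For every $r>1$ it writes $g$ as the average of the dilates of a function of norm at most $C$ with respect to the zeta distribution $n\mapsto n^{-r}/\zeta(r)$, and it shows that such averages flatten out as $r\downarrow1$. This is in the spirit of the description by Connes and Woods \cite{CW} of the flow of weights of an infinite tensor product as the Poisson boundary of a time dependent random walk. The formula for $G_r$ is a version of the classical identity $\zeta(r)=r\int_1^\infty\lfloor\xi\rfloor\,\xi^{-r-1}d\xi$.
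\end{remark}

\bigskip

\end{document}
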